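\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,boxed,lined,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CI}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\lran}{\ell^{\mathrm{r}}}
\newcommand{\ltar}{\ell^{\mathrm{t}}}

\title{RankIV: Optimal Inference with Machine-Learning-Generated Regressors and Few Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many empirical studies now regress an outcome on a variable that is unobserved for most of the sample. A machine learning model first predicts the variable, such as the sentiment of a post, and the predictions then enter a regression. Prediction errors bias the estimated coefficient, so researchers collect true labels to correct it. They typically have $N$ outcomes and can afford only $n\ll N$ labels. How much of the precision of the large sample can those labels recover?

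Existing corrections fall into three groups. The first exploits an exclusion restriction: the predictions matter for the outcome only through the true regressor. It includes the GMM estimator of \citet{fong}, ForestIV \citep{yang} and EnsembleIV \citep{burtch}. The second avoids this restriction and relies on the labeling design \citep{angelopoulos,egami23,zrnic,chernozhukov,wu}. Both groups estimate a correction from the labels, and for a fixed, imperfect model its sampling error is generally of order $n^{-1/2}$. Root-$N$ results form the third group. They assume more about the predictions: that errors vanish asymptotically (\citealp{battaglia}, and Theorem 1 of \citealp{burtch}), that scores are exactly calibrated \citep{kurbucz}, or that several measurements are conditionally independent \citep{egami26}.

In this paper, we determine the length of the shortest valid confidence interval under the exclusion restriction, and we give a method, \textit{RankIV}, that attains it. The method has three steps. It ranks the observations by the ensemble's confidence. It learns an instrument that concentrates on the top of the ranking. It then inverts a test that allows for errors too rare to appear among the labels.

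RankIV has finite-sample coverage for every ensemble. Let $m_1\le m_2\le\cdots$ be the mean squared prediction errors along the ranking, $\beta$ the coefficient, and $\sigma$ the noise level. Under a relevance and balance condition, its length with randomly chosen labels is at most a constant times the solution $\ell$ of
\begin{equation}\label{eq:intro}
\sum_i \frac{\ell^2}{\sigma^2+(N/n)\,(\beta^2m_i+|\beta|\ell)}=1 .
\end{equation}
A binary regressor gives one equation for each end of the score distribution, and the larger solution applies. When the regression noise is nondegenerate, no valid procedure improves on this by more than a constant factor. The lower bound holds at each distribution separately. RankIV meets it without knowing $\beta$ or the $m_i$, and without a logarithmic loss.

These results have three consequences. First, the root-$n$ rate is not a barrier. The value of a label depends on the \textit{harmonic} mean of the error rates, and hence on the model's easiest cases. A fixed classifier with 83\% accuracy can give a polynomially faster rate. We obtain necessary and sufficient conditions for beating root-$n$ and for reaching root-$N$. Second, we find a labeling design that is optimal, up to constants, among all sequential designs. It labels the cases about which the model is \textit{most} confident, the reverse of the usual advice for inference without an exclusion restriction \citep{zrnic,wu}. Third, we determine the price of guarding against violations of the restriction, which addresses the question about ``peripheral features'' left open by \citet{burtch}.

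Several ingredients come from earlier work. Inverse-variance weighting of instruments is classical \citep{chamberlain}. \citet{robins} derive efficient scores for missing regressors when the labeled fraction stays bounded away from zero, and \citet{arai} estimate monotone variance weights. Almost certain cases serve as ``anchors'' in the mixture and label-noise literatures \citep{blanchard,jochmans,reeve,dejuan}. That work has no true labels, so its accuracy rests on an assumption about the purity of the anchors. Here the labels measure that purity, and coverage never depends on it. The distribution-by-distribution benchmark follows \citet{cai}. Our contribution is the characterization \eqref{eq:intro}, its counterpart for optimal designs, and their adaptive attainment, including the cases where the information per label diverges.

\section{RankIV: Theory and Algorithm}

This section sets up the problem, constructs the instruments and states the guarantees. Table \ref{tab:notation} collects the notation. All proofs are in Appendix \ref{app}.

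\begin{table}[h]
\centering
\caption{Glossary of Notation}\label{tab:notation}
\begin{tabular}{c|l}
\hline
Notation & Definition\\ \hline
$N,\ n,\ \pi$ & Sample size (even), labeling budget, and $\pi=n/N\le1$.\\
$Y_i,\ W_i$ & Outcome and controls, which include an intercept.\\
$X_i,\ \mu_i,\ v_i$ & True regressor, its mean and its variance.\\
$\widehat X_i,\ e_i,\ m_i$ & Prediction, error $e_i=\widehat X_i-X_i$, and $m_i=E e_i^2$.\\
$L$ & A list of units in decreasing order of confidence.\\
$z$ & An instrument, viewed as a vector in $\mathbb R^N$.\\
$\CI,\ |\CI|$ & A confidence set and its length (diameter).\\ \hline
\end{tabular}
\end{table}

\subsection{The Measurement Error Problem}

The ensemble is trained on separate data. We condition throughout on its outputs and on the controls. The pairs $(X_i,Y_i)$ are then independent, with $X_i\in\{0,1\}$ in the \textit{binary case} and $X_i\in[0,1]$ in the \textit{continuous case}, and
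\begin{equation}
Y_i=X_i\beta+W_i\Pi+\varepsilon_i .
\end{equation}
We assume:
\begin{itemize}
\item[] Assumption I: $E[\varepsilon_i\mid X_i]=0$.
\item[] Assumption II: $\mathrm{Var}(\varepsilon_i\mid X_i)\le\sigma^2$ for a known bound $\sigma>0$.
\end{itemize}
Because we have conditioned on the ensemble's outputs, Assumption I is the exclusion restriction. It is a conditional-mean version of the two assumptions of \citet{burtch}, and is stronger than their learner-by-learner orthogonality condition. Let $\M$ be the set of all such distributions. The law of $X_i$ and the error law may vary arbitrarily across units.

All outcomes are observed, but $X_i$ is observed only if unit $i$ is labeled. Under \textit{random labeling}, units are labeled independently with probability $\pi$. A \textit{sequential design} chooses units one at a time, using all outcomes, earlier labels and randomization, and requests at most $n$ labels in expectation. Fix $\alpha\in(0,1/8]$. A confidence set is \textit{honest} if it covers $\beta$ with probability at least $1-\alpha$ under every $P\in\M$.

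\subsection{Confident Predictions as Instrumental Variables}

We arrange the units in lists. In the binary case, we sort by the ensemble score and form two lists of size $N/2$. The lower list starts at the lowest score and has $\widehat X_i=0$. The upper list starts at the highest score and has $\widehat X_i=1$. In the continuous case, $\widehat X_i\in[0,1]$ is the ensemble prediction, and all units form one list, sorted for example by increasing disagreement among the learners. Within a list, we index units by position.

Fix an integer $k_0\ge1$. For each list $L$ and each $k_0\le k\le|L|$, choose a vector $\gamma^{L,k}$, supported on the first $k$ units of $L$, such that
\begin{equation}\label{eq:balance}
\sum_i\gamma^{L,k}_i(\widehat X_i,W_i)=
\begin{cases}(1,\overline W)&\text{for the upper list},\\ (0,-\overline W)&\text{for the lower list},\\ (1,0)&\text{in the continuous case},\end{cases}
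\end{equation}
where $\overline W$ is the sample mean. These are calibration weights \citep{deville}. One may take the minimum-norm solutions, with $k_0$ large enough that they exist. A \textit{candidate instrument} is a sum $\sum_L\gamma^{L,k_L}$ with one term per list.

We use mixtures of candidates. Let $\mathcal W_L$ be the set of nonincreasing probability vectors on $L$ whose first $k_0$ entries are equal. Given $w_L\in\mathcal W_L$ for each list, put $w_{L,|L|+1}=0$ and
\begin{equation}\label{eq:z}
z=\sum_L\sum_{k=k_0}^{|L|}a_{L,k}\,\gamma^{L,k},\qquad a_{L,k}=k\,(w_{L,k}-w_{L,k+1}).
\end{equation}
The $a_{L,k}$ are nonnegative and sum to one for each list. Hence $z'W=0$ and $z'\widehat X=1$.

Coverage requires nothing further. To study length, we use two conditions with a constant $\kappa\ge1$.
\begin{itemize}
\item[] Condition A (balance and relevance): $k_0\le\kappa$, $\|\gamma^{L,k}\|_\infty\le\kappa/k$ for all $L$ and $k$, and $z'\mu\ge1/\kappa$ for every candidate instrument $z$.
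\item[] Condition B (correct ordering): In the binary case, $\mu_i$ is nondecreasing in the score order. In the continuous case, $m_i$ is nondecreasing along the list and $m_i\le\kappa v_i$.
\end{itemize}
In the binary case, Condition B says that the ROC curve is concave; the scores need not be calibrated. If, in addition, the intercept is the only control, we can take $k_0=1$ and $\gamma_i^{L,k}=\pm1/k$. Condition A then asks only that the share of positives be higher by $1/\kappa$ in the upper list than in the lower list.

Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$ and $\kappa$ unless stated otherwise.

\subsection{RankIV Algorithm}

Put $\rho=1-\sqrt{1-\pi}\in[\pi/2,\pi]$. By randomization, a randomly labeled sample can be written as the union of two independent, possibly overlapping, Bernoulli($\rho$) samples. We call these the pilot sample, with indicators $A_i$, and the main sample, with indicators $R_i$.

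\begin{algorithm}[h]
\caption{RankIV}\label{alg:random}
Set $t=\sqrt{5/\alpha}$, $z^0=\sum_L\gamma^{L,|L|}$, $h=\sigma\max\{\sqrt\pi,\,2t\|z^0\|_2\}$ and $\tilde b=h\,(1+\lfloor|z^{0\prime}Y|/h\rfloor)$\;
For each list, choose $w_L\in\mathcal W_L$ to minimize $\sigma^2\|w\|_2^2+(\tilde b/\rho)^2\big(w_1^2+\sum_{i\in L}A_ie_i^2w_i^2\big)$. Form $z$ by \eqref{eq:z} and set $\rho_i=\rho$\;
Over the units with $z_i\ne0$, compute $\widehat G=1-\sum_iR_iz_ie_i/\rho_i$, $\widehat V=\sum_iR_iz_i^2e_i^2/\rho_i^2$, $M=\max_i|z_i|/\rho_i$ and $r=t\widehat V^{1/2}+t^2M$\;
\KwOut{$\widehat\beta=z'Y/\widehat G$ and $\CI=\{b:\ |z'Y-b\widehat G|\le t\sigma\|z\|_2+|b|r\}$.}
\end{algorithm}

Step 1 finds the order of magnitude of $\beta$. Rounding it to a grid, a device due to Le Cam, lets us reuse the outcomes. Step 2 is a convex quadratic program. In Step 3, $\widehat G$ is a Horvitz--Thompson estimate of $z'X$, and $\CI$ inverts a test in the manner of \citet{anderson}.

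Let $\bar m$ be the least-squares nondecreasing fit to $m$ along a list, so that $\bar m=m$ under Condition B. Define $\lran=\max_L\lran_L$, where $\lran_L$ is the unique positive solution of
\begin{equation}\label{eq:ell}
\sum_{i\in L}\frac{\ell^2}{\sigma^2+(\beta^2\bar m_i+|\beta|\ell)/\pi}=1 .
\end{equation}
The three terms of the denominator reflect regression noise, sampling error in the labels, and errors that the labeled sample may miss altogether.

\begin{theorem}\label{thm:random}
Under random labeling, Algorithm \ref{alg:random} is honest for every ensemble and every $n\le N$. If Condition A holds and $n\ge C$, then with probability at least $1-2\alpha$,
\[
|\widehat\beta-\beta|\le|\CI|\le C\lran .
\]
\end{theorem}

\subsection{Enhancing RankIV with Targeted Labeling}

Suppose that the researcher can choose which units to label. Spending all labels on the first $k$ units of a list gives regression noise $\sigma/\sqrt k$ and label noise of order at most $|\beta|(\sqrt{m_k/n}+1/n)$. This suggests the benchmark $\ltar=\max_L\ltar_L$, where
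\begin{equation}\label{eq:ellt}
\ltar_L=\min_{1\le k\le|L|}\max\left\{\frac{\sigma}{\sqrt k},\ |\beta|\sqrt{\frac{m_k}{n}},\ \frac{|\beta|}{n}\right\}.
\end{equation}
The best $k$ is unknown, but one pilot round at a suitable sampling rate finds an adequate substitute.

\begin{algorithm}[h]
\caption{RankIV with Targeted Labeling}\label{alg:target}
Run Step 1 of Algorithm \ref{alg:random}. Set $n_0=\lfloor n/4\rfloor$, $\rho_0=\min\{1,\tilde b^2/(n_0\sigma^2)\}$ and $\bar k=\min\{|L|,\lfloor n_0/\rho_0\rfloor\}$\;
In each list, label the first $\bar k$ units independently with probability $\rho_0$ (indicators $A_i$). Let $\hat k_L$ be the smallest minimizer of $(1+\sum_{i\le k}A_ie_i^2)/k$ over $n_0\le k\le\bar k$\;
In each list, draw a fresh sample of the first $\hat k_L$ units, independently with probability $\rho_i=n_0/\hat k_L$ (indicators $R_i$), and label it. Set $z=\sum_L\gamma^{L,\hat k_L}$\;
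\KwOut{$\widehat\beta$ and $\CI$, computed from Step 3 of Algorithm \ref{alg:random}.}
\end{algorithm}

\begin{theorem}\label{thm:target}
For $n\ge4k_0$, Algorithm \ref{alg:target} requests at most $n$ labels in expectation and is honest for every ensemble. If Conditions A and B hold, $|\beta|\le\sigma$ and $n\ge C$, then $|\widehat\beta-\beta|\le|\CI|\le C\ltar$ with probability at least $1-2\alpha$.
\end{theorem}

\section{Benchmarking and Robustness}

\subsection{Benchmarking with All Honest Procedures}

A lower bound must exclude outcomes so precise that they reveal the labels. We use the following condition.
\begin{itemize}
\item[] Condition C (nondegenerate noise): $|\beta|\le\sigma/8$ and, given $X_i$, each $\varepsilon_i$ has variance at most $\sigma^2/2$ and density at least $1/(\kappa\sigma)$ on $[-2\sigma,2\sigma]$.
\end{itemize}
Normal errors with standard deviation $\sigma_0$ satisfy it for any bound $\sigma\ge\max\{\sqrt2\sigma_0,8|\beta|\}$, with $\kappa$ depending only on $\sigma/\sigma_0$.

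\begin{theorem}\label{thm:lower}
Let $n\ge8$, and let $P\in\M$ be any distribution satisfying Conditions B and C.
\begin{enumerate}
\item[(i)] Under random labeling, every honest confidence set has $P(|\CI|\ge c\lran)\ge1-3\alpha$.
\item[(ii)] Under every sequential design, every honest confidence set has $P(|\CI|\ge c\ltar)\ge1-3\alpha$.
\end{enumerate}
\end{theorem}

Under Conditions A--C and for $n\ge C$, the smallest achievable median length is therefore of order $\lran$ with random labels and $\ltar$ with optimally chosen labels. The competing procedure may be tailored to $P$, whereas RankIV is not. Theorem \ref{thm:lower} also applies when we condition on the raw features and rank by the true $\mu_i$ (binary case) or $v_i$ (continuous case, with $\widehat X=\mu$). It then limits what any first-phase learner can deliver.

\subsection{Benchmarking with the Root-$n$ and Root-$N$ Rates}

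A fixed ensemble is described by its error profiles: $q_L(u)$ is the error rate at quantile $u$ of list $L$.

\begin{corollary}\label{cor}
Let $m_i=q_L(i/|L|)$ for fixed nondecreasing $q_L:(0,1]\to[0,1]$. Let Conditions A--C hold with $\kappa$, $\sigma$ and $\beta\ne0$ fixed, and let $n\to\infty$ and $N/n\to\infty$. The optimal length is
\begin{enumerate}
\item[(i)] $o(n^{-1/2})$ under random labeling if and only if $\int_0^1du/q_L(u)=\infty$ for every list;
\item[(ii)] $o(n^{-1/2})$ under the best sequential design if and only if $q_L(0+)=0$ for every list;
\item[(iii)] $O(N^{-1/2})$, under either kind of labeling, if and only if every $q_L$ vanishes near zero and $\sqrt N=O(n)$.
\end{enumerate}
Table \ref{tab:rates} gives the rate for each list. The slowest list determines the optimal length.
\end{corollary}

\begin{table}[h]
\centering
\caption{Optimal Length of an Honest Confidence Interval}\label{tab:rates}
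\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
Error profile & Random labeling & Best sequential design\\ \hline
$q(u)\asymp1$ & $n^{-1/2}$ & $n^{-1/2}$\\
$q(u)\asymp u^s$, $0<s<1$ & $n^{-1/2}$ & $(nN^s)^{-1/(2s+2)}+n^{-1}$\\
$q(u)\asymp u$ & $\{n\log\min(n,N/n)\}^{-1/2}$ & $(nN)^{-1/4}+n^{-1}$\\
$q(u)\asymp u^s$, $s>1$ & $(nN^{s-1})^{-1/(2s)}+n^{-s/(s+1)}$ & $(nN^s)^{-1/(2s+2)}+n^{-1}$\\
$q=0$ near zero & $N^{-1/2}+n^{-1}$ & $N^{-1/2}+n^{-1}$\\ \hline
\end{tabular}
\end{table}

For example, binary classifiers with $q\equiv1/6$ and with $q(u)=u^2/2$ both have accuracy $5/6$. Take $N=n^{3/2}$. The first cannot beat $n^{-1/2}$ under any design. The second gives $n^{-5/8}$ with random labels and $n^{-2/3}$ with targeted labels. The last row of the table shows that a model which is flawless on a fixed share of each list, and merely informative elsewhere, has the same rate as a perfect model.

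\subsection{Robustness to Peripheral Features}

Assumption I fails if the ensemble picks up features that affect the outcome directly. Let $\M_\delta\supseteq\M$ be the model in which Assumption I is replaced by
\[
|E[\varepsilon_i\mid X_i]|\le\delta,\qquad \sum_iE[\varepsilon_i(X_i,W_i)]=0 .
\]
The second requirement keeps $\beta$ equal to the least-squares coefficient on the true regressor. Let $H$ be the orthogonal projection onto the columns of $W$. Write $\ell$ for $\lran$ under random labeling and for $\ltar$ under sequential designs.

\begin{theorem}\label{thm:robust}
Add $\delta\|z\|_1$ to the right side of the inequality defining $\CI$. Both algorithms are then honest over $\M_\delta$. At any $P\in\M$, the length bounds of Theorems \ref{thm:random} and \ref{thm:target} hold, under the same conditions, with $C(\ell+\delta)$ in place of $C\ell$.

Conversely, let $P\in\M$ satisfy the conditions of Theorem \ref{thm:lower}, with $\sum_iv_i\ge N/\kappa$ and $\|H\mu\|_\infty\le\kappa$. Every confidence set that is honest over $\M_\delta$ satisfies
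\[
P\left(|\CI|\ge c\left\{\ell+\min(\delta,\sigma/\sqrt n)\right\}\right)\ge1-3\alpha .
\]
\end{theorem}

The adjusted interval is thus optimal, up to constants, for all $\delta\le\sigma/\sqrt n$. When prediction errors do not vanish, no method that tolerates larger violations can beat the root-$n$ rate. This agrees with the warning of \citet{lumley} that efficiency gains in two-phase samples are sensitive to small misspecification.

\section{Discussion}

We have determined, up to constants, how precisely a coefficient on a generated regressor can be estimated from $n$ labels and $N$ outcomes. The exclusion restriction makes the coefficient the same for easy and hard cases. A researcher can therefore estimate it where the model is reliable and use the labels to verify that reliability. This argues for evaluating first-phase models by their error rates on their most confident predictions, and for directing labels to those predictions when the restriction is credible.

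Several questions remain. Our intervals use Chebyshev's inequality and are conservative. We have neither optimized the constants nor evaluated the method empirically. We treat a linear second phase, and the corresponding characterization for generalized linear models is open. Finally, stronger assumptions on the regression error can identify $\beta$ from higher moments \citep{chen}. Our lower bounds do not cover procedures that are valid only under such assumptions.

\appendix
\section{Statistical Properties}\label{app}

\subsection{Coverage}

\begin{lemma}\label{lem:cover}
For either algorithm and every $P\in\M$, the event
\[
E_0=\left\{|z^{0\prime}\varepsilon|\le h/2,\quad |z'\varepsilon|\le t\sigma\|z\|_2,\quad|\widehat G-z'X|\le r\right\}
\]
has probability at least $1-\alpha$. On this event, $\beta\in\CI$.
\end{lemma}

\begin{proof}
Generate the pilot indicators by thresholding independent uniform variables $\zeta_i$. Then $z$ is a function of $(\tilde b,X,\zeta)$. Given $(X,\zeta)$, the $\varepsilon_i$ are independent and centered, with variances at most $\sigma^2$.

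By Chebyshev's inequality, the first bound fails with probability at most $t^{-2}$. When it holds, $|z^{0\prime}Y|/h=|\beta z^{0\prime}X+z^{0\prime}\varepsilon|/h$ lies in an interval of length one determined by $X$. Thus $\tilde b$ takes one of two values determined by $X$. Applying Chebyshev's inequality to the two resulting instruments gives the second bound, at an additional cost of $2t^{-2}$.

Now condition on $(X,Y,\zeta)$ and put $D^2=\sum_iz_i^2e_i^2/\rho_i$. Since $z'X=1-z'e$, the variable $\widehat G$ has mean $z'X$ and variance at most $D^2$. Since $|e_i|\le1$, the variable $\widehat V$ has mean $D^2$ and variance at most $M^2D^2$. Except with probability $2t^{-2}$, we therefore have $|\widehat G-z'X|\le tD$ and $D^2\le\widehat V+tMD$. The latter implies $D\le\widehat V^{1/2}+tM$, which gives the third bound.

The failure probabilities sum to $5t^{-2}=\alpha$. Coverage follows from $z'Y-\beta\widehat G=z'\varepsilon+\beta(z'X-\widehat G)$.
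\end{proof}

\subsection{Upper Bounds}

The next lemma is the reason that adaptation costs no logarithm.

\begin{lemma}\label{lem:compare}
Let $\xi_1,\ldots,\xi_p\in[0,1]$ be independent and let $x>0$. With probability at least $1-2e^{-x}$, simultaneously for all $w_1\ge\cdots\ge w_p\ge0$, the quantities
\[
w_1^2+\sum_i\xi_iw_i^2\qquad\text{and}\qquad w_1^2+\sum_i(E\xi_i)w_i^2
\]
are within a factor $2+2x$ of each other.
\end{lemma}

\begin{proof}
Let $S_k=\sum_{i\le k}\xi_i$ and $\bar S_k=ES_k$. By convexity, $e^{\pm\xi_i}\le1+(e^{\pm1}-1)\xi_i$. Hence $\exp(S_k-2\bar S_k)$ and $\exp(\bar S_k/2-S_k)$ are nonnegative supermartingales starting at one. By Ville's maximal inequality, with the stated probability, $S_k\le2\bar S_k+x$ and $\bar S_k\le2S_k+2x$ for all $k$. Thus $1+S_k$ and $1+\bar S_k$ are within a factor $2+2x$. With $w_{p+1}=0$, summation by parts gives
\[
w_1^2+\sum_i\xi_iw_i^2=\sum_k(w_k^2-w_{k+1}^2)(1+S_k),
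\]
and likewise for the expectations. All coefficients are nonnegative.
\end{proof}

Put $b_*=|\beta|+\sigma\sqrt\pi$. The instrument of Algorithm \ref{alg:target} also has the form \eqref{eq:z}, with $w_L$ uniform on the first $\hat k_L$ units. For either algorithm, let $\rho_L$ be the main sampling probability on the support of $w_L$, and define
\[
Q_L=\sigma^2\|w_L\|_2^2+b_*^2\Big(\frac{w_{L,1}^2}{\rho_L^2}+\frac1{\rho_L}\sum_{i\in L}e_i^2w_{L,i}^2\Big).
\]

\begin{lemma}\label{lem:length}
Under Condition A, there is an event $E_1\subseteq E_0$ of probability at least $1-5\alpha/3$ on which the following hold for $n\ge C$.
\begin{enumerate}
\item[(i)] $\tilde b\asymp b_*$.
\item[(ii)] If $\max_LQ_L\lesssim b_*^2/n$, then $\widehat\beta\in\CI$ and $|\CI|^2\lesssim\max_LQ_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\gamma^{L,k}\|_2^2\le\kappa^2/k$ and $\|\gamma^{L,k}\|_1\le\kappa$. Hoeffding's inequality gives
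\[
P\big(|(X-\mu)'\gamma^{L,k}|>1/(8\kappa)\big)\le2\exp\{-k/(32\kappa^4)\}.
\]
Choose $K=K(\alpha,\kappa)$ so that these bounds sum to at most $\alpha/3$ over all lists and all $k\ge K$. By Markov's inequality, $\widehat V>3D^2/\alpha$ has probability at most $\alpha/3$. Let $E_1$ be $E_0$ with these exceptional events removed. Because $\sum_{k<K}a_{L,k}\le Kw_{L,1}$, on $E_1$ every instrument of the form \eqref{eq:z} satisfies
\begin{equation}\label{eq:relevance}
2\kappa\ge z'X\ge\frac3{4\kappa}-\kappa K\sum_Lw_{L,1}.
\end{equation}

(i) The instrument $z^0$ has $w_{L,1}\le2/N$, so $z^{0\prime}X\asymp1$ for large $n$. Also $\|z^0\|_2\le2\kappa/\sqrt N$, so $h=\sigma\sqrt\pi$ for large $n$. Since $|z^{0\prime}\varepsilon|\le h/2$, we get $\tilde b\asymp h+|z^{0\prime}Y|\asymp h+|\beta|$.

(ii) From \eqref{eq:z}, $|z_i|\le\kappa w_{L,i}$. On $E_1$ this yields $\sigma^2\|z\|_2^2+b_*^2r^2\lesssim\max_LQ_L$. The hypothesis then gives $r\lesssim n^{-1/2}$ and $w_{L,1}\lesssim n^{-1/2}$. By \eqref{eq:relevance}, $\widehat G-r\ge z'X-2r\ge1/(2\kappa)$ for large $n$. In particular $\widehat\beta$ is defined and lies in $\CI$. For any $b\in\CI$, since $\beta\in\CI$ as well,
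\[
|b-\beta|\widehat G\le2t\sigma\|z\|_2+(2|\beta|+|b-\beta|)r .
\]
Hence $|b-\beta|\le4\kappa(t\sigma\|z\|_2+|\beta|r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Honesty is Lemma \ref{lem:cover}. In each list, apply Lemma \ref{lem:compare} to $\xi_i=A_ie_i^2$ and to $\xi_i=\rho e_i^2$, both of mean $\rho m_i$. Choose $x$ so that the total failure probability is at most $\alpha/3$, and work on the intersection with $E_1$. There the objective of Step 2, and the expression defining $Q_L$, are both within constant factors of
\[
\overline Q(w)=\sigma^2\|w\|_2^2+\frac{b_*^2}{\pi^2}\Big(w_1^2+\pi\sum_{i\in L}m_iw_i^2\Big),
\]
uniformly in $w\in\mathcal W_L$. Therefore $Q_L\lesssim\min_{\mathcal W_L}\overline Q$.

Uniform weights give $Q_L\lesssim\sigma^2/N+b_*^2/n\lesssim b_*^2/n$, so Lemma \ref{lem:length}(ii) applies. It remains to show $Q_L\lesssim\ell^2$ for $\ell=\lran_L$. If $|\beta|\le\sigma\sqrt\pi$, then $b_*^2/n\le4\sigma^2/N\le4\ell^2$ by \eqref{eq:ell}, and we are done.

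Otherwise $b_*\le2|\beta|$. Let $d_i$ be the denominator in \eqref{eq:ell} and set $w_i=\ell^2/d_i$. This is a nonincreasing probability vector. The fit $\bar m$ equals the average of $m$ on each of its level sets, and $w$ is constant on those sets, so $\sum m_iw_i^2=\sum\bar m_iw_i^2$. Consequently,
\[
\sigma^2\|w\|_2^2+\frac{\beta^2}{\pi}\sum_im_iw_i^2\le\sum_id_iw_i^2=\ell^2,\qquad\frac{|\beta|w_1}{\pi}\le\ell,
\]
and $\overline Q(w)\lesssim\ell^2$. Replace the first $k_0$ entries of $w$ by their average. The result lies in $\mathcal W_L$. Neither $w_1$ nor $\|w\|_2$ increases, and $\sum m_iw_i^2$ increases by at most $\kappa w_1^2$. So the bound persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:target}]
Each round requests at most $n_0$ labels per list in expectation, for a total of at most $4n_0\le n$. Honesty is Lemma \ref{lem:cover}.

In each list, apply Lemma \ref{lem:compare} to $\xi_i=e_i^2$, and also, conditionally on $(X,Y)$, to $\xi_i=A_ie_i^2$. Take $w$ to be the indicator of the first $k$ units. Since $\rho_0\le1$, except with probability $\alpha/3$,
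\[
1+\sum_{i\le k}A_ie_i^2\asymp1+\rho_0\sum_{i\le k}e_i^2\asymp1+\rho_0\sum_{i\le k}m_i\qquad\text{for all }k\le\bar k.
\]
On $E_1$ we have $\tilde b\asymp b_*\le2\sigma$, so $\rho_0\asymp b_*^2/(n\sigma^2)$ for large $n$. By the choice of $\hat k_L$ and the monotonicity of $m$,
\[
Q_L\asymp\frac{\sigma^2}{\hat k_L}\Big(1+\rho_0\sum_{i\le\hat k_L}e_i^2\Big)+\frac{b_*^2}{n^2}
\lesssim\min_{n_0\le k\le\bar k}F(k),\qquad F(k)=\frac{\sigma^2}k+\frac{b_*^2m_k}n+\frac{b_*^2}{n^2}.
\]
The restriction on $k$ costs only a constant. If $k<n_0$, then $F(n_0)\lesssim\sigma^2/n\le F(k)$. If $\bar k<k\le|L|$, then $\sigma^2/\bar k\lesssim b_*^2/n^2$ and $m_{\bar k}\le m_k$, so $F(\bar k)\lesssim F(k)$.

Thus $Q_L\lesssim\min_{k\le|L|}F(k)\le F(|L|)\lesssim b_*^2/n$, and Lemma \ref{lem:length}(ii) applies. If $|\beta|\le\sigma\sqrt\pi$, then $b_*^2/n\le4\sigma^2/N\le4(\ltar_L)^2$. Otherwise $b_*\le2|\beta|$, and $\min_kF(k)\lesssim(\ltar_L)^2$ by \eqref{eq:ellt}.
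\end{proof}

\subsection{Lower Bounds}

By rescaling $Y$ and changing its sign, assume $\sigma=1$ and $\beta\ge0$. We use Le Cam's two-point argument. Suppose that $\CI$ has coverage $1-\alpha$ under $P$ and under $P'$, whose coefficients differ by $\Delta$. Suppose also that the Kullback--Leibler divergence $\KL$ from the law of the observed data under $P$ to that under $P'$ is at most $2\alpha^2$. By Pinsker's inequality the total variation distance is at most $\alpha$. So $\CI$ contains both coefficients with $P$-probability at least $1-3\alpha$, and
\begin{equation}\label{eq:lecam}
P(|\CI|\ge\Delta)\ge1-3\alpha .
\end{equation}

The next lemma constructs $P'$. For units in a chosen set $J$, the outcome absorbs the change in $\beta$. For all other units the regressor absorbs it, and the entire distribution of the outcome is unchanged.

\begin{lemma}\label{lem:alt}
Let $P\in\M$ satisfy Condition C. Let $x_0\in\{0,1\}$ and $\tilde m_i\in[0,1]$ satisfy $\tilde m_i|x_0-\mu_i|\le\kappa v_i$ for all $i$. Let $J$ be a set of units and let $0<\Delta\le1/(8\kappa)$. Unless $J$ contains all units, assume also that $\Delta\le\beta/(4\kappa)$. Then some $P'\in\M$ has coefficient $b=\beta+\Delta$ and satisfies, under every sequential design,
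\begin{equation}\label{eq:kl}
\KL\lesssim|J|\Delta^2+\sum_{i\notin J}\frac{\pi_i\Delta^2}{\beta^2\tilde m_i+\beta\Delta},
\end{equation}
where $\pi_i$ is the $P$-probability that unit $i$ is labeled.
\end{lemma}

\begin{proof}
\textit{Step 1: a decomposition.} Fix a unit and drop its index. Let $\nu$ be the law of $X$ and put $\widetilde Y=Y-W\Pi$. Let $U_+$ and $U_-$ be uniform on $[0,1]$ and $[-1,0]$. By Condition C, the law of $(X,\widetilde Y)$ is
\begin{equation}\label{eq:decomp}
\kappa^{-1}\,\nu\otimes U_++\kappa^{-1}\,\nu\otimes U_-+P^0
\end{equation}
for a nonnegative measure $P^0$. Let $T\in\{+,-,0\}$ record the component. Put $g(x)=bx-\Delta x_0=\beta x+\Delta(x-x_0)$, so that $|g|\le1/4$. We define $P'$ by replacing the two copies of $\nu$ in \eqref{eq:decomp} with
\[
\nu_\pm=\nu+\kappa\left\{(\tfrac12\pm g)\,\eta\pm\Delta(x-x_0)\,\nu\right\},
\]
where $\eta$ is a signed measure of total mass zero, chosen below with $\eta\ge-\nu/2$. The units remain independent.

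\textit{Step 2: membership in $\M$.} Step 3 shows that $\nu_\pm\ge0$. The new law of $X$ is $\nu+\eta$. Since $U_\pm$ have means $\pm1/2$ and second moments $1/3$, integrating over $y$ gives
\begin{align*}
\int y\,P'(dx,dy)&=\beta x\,\nu+g\,\eta+\Delta(x-x_0)\,\nu=g\,(\nu+\eta),\\
\int y^2\,P'(dx,dy)&\le(\tfrac12+\tfrac1{64})\,\nu+\tfrac13\eta\le\nu+\eta .
\end{align*}
The last inequality uses $\eta\ge-\nu/2$. Under $P'$, therefore, $\widetilde Y$ has conditional mean $bX-\Delta x_0$ and conditional variance at most one. So $P'\in\M$, with coefficient $b$ and the intercept lowered by $\Delta x_0$.

\textit{Step 3: choice of $\eta$.} For a unit in $J$, take $\eta=0$. Then $\nu_\pm=\{1\pm\kappa\Delta(x-x_0)\}\nu\ge0$. The divergence between the laws of $(T,Y,X)$ is
\[
-\kappa^{-1}\int\log\{1-\kappa^2\Delta^2(x-x_0)^2\}\,d\nu\lesssim\Delta^2 .
\]

For a unit outside $J$, put $\omega=\Delta/b$, so that $\Delta\le\omega\le1/(4\kappa)$. We choose $\eta$ with $\int x\,d\eta=\omega(x_0-\mu)$. Then $\int g\,d\eta=\Delta(x_0-\mu)$, and both $\nu_\pm$ have mass one. Hence $(T,Y)$ has the same law under $P$ and $P'$. Given $(T,Y)$, the law of $X$ is unchanged if $T=0$, and changes from $\nu$ to $\nu_\pm$ if $T=\pm$. There are two cases.

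If $\tilde m\ge4\kappa^2\omega$, take $\eta=\theta(x-\mu)\nu$ with $\theta=\omega(x_0-\mu)/v$. (If $v=0$, then $\mu=x_0$ and we take $\theta=0$.) We have $|\theta|\le\kappa\omega/\tilde m\le1/(4\kappa)$ and $\theta^2v\le\kappa\omega^2/\tilde m$. Thus $\nu_\pm=(1+\phi_\pm)\nu$ with $|\phi_\pm|\le1/2$ and $\int\phi_\pm\,d\nu=0$. From $-\log(1+\phi)\le-\phi+\phi^2$,
\[
\KL(\nu\,\|\,\nu_\pm)\le\int\phi_\pm^2\,d\nu\le2\kappa^2(\theta^2v+\Delta^2)\lesssim\frac{\omega^2}{\tilde m+\omega}.
\]

If $\tilde m<4\kappa^2\omega$, take $\eta=\omega(\delta_{x_0}-\nu)$, where $\delta_{x_0}$ is a point mass. Then $\nu_\pm\ge(1-2\kappa\omega)\nu\ge\nu/2$, so
\[
\KL(\nu\,\|\,\nu_\pm)\le-\log(1-2\kappa\omega)\le4\kappa\omega\lesssim\frac{\omega^2}{\tilde m+\omega}.
\]
In both cases $\eta\ge-\nu/2$, and a binary regressor stays binary. Since $\omega\le\Delta/\beta$ and $\omega^2/(\tilde m+\omega)$ increases in $\omega$, both divergences are $\lesssim\Delta^2/(\beta^2\tilde m+\beta\Delta)$.

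\textit{Step 4: the observed data.} Reveal $(T_i,Y_i)$ for all units and $X_i$ for all $i\in J$ before labeling starts. This can only increase the divergence, and it contributes $O(|J|\Delta^2)$. The design's choices have the same conditional law under $P$ and $P'$. By independence across units, a newly requested $X_i$ depends on the history only through $(T_i,Y_i)$. The bounds of Step 3 hold for every value of $(T_i,Y_i)$, so the chain rule gives \eqref{eq:kl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $L$ be a list attaining the maximum in the definition of $\lran$ or $\ltar$. For all $N$ units, take $(x_0,\tilde m_i)=(1,\mu_i)$ if $L$ is the lower list, $(0,1-\mu_i)$ if it is the upper list, and $(0,m_i)$ in the continuous case. Then $\tilde m_i|x_0-\mu_i|\le\kappa v_i$, and $\tilde m=m=\bar m$ on $L$. By Condition B, every unit outside $L$ has $\tilde m_i\ge\max_{j\in L}m_j$.

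Write $\ell$ for $\lran_L$ or $\ltar_L$, and take $\Delta=c\ell$ with $c\le1/(8\kappa)$. In each case below, either $\ell\le\beta$, or $\ell\le1$ and $J$ contains all units, so Lemma \ref{lem:alt} applies. We show that $\KL\lesssim c$. The theorem then follows from \eqref{eq:lecam} by taking $c$ small.

(i) Here $\pi_i=\pi$. Suppose first that $\ell>\beta$. Then \eqref{eq:ell} gives $|L|\ell^2\le1+2\ell^2/\pi$. Since $|L|\ge N/2$ and $n\ge8$, it follows that $\ell^2\le4/N$. Taking $J$ to be all units gives $\KL\lesssim c^2$.

Suppose next that $\ell\le\beta$. Put $d_i=1+(\beta^2\tilde m_i+\beta\ell)/\pi$ and $J=\{i:d_i\le2\}$. Each unit, inside or outside $J$, contributes at most $2c\ell^2/d_i$ to the right side of \eqref{eq:kl}. The terms $\ell^2/d_i$ sum to one over $L$, and to at most one over the other list. Hence $\KL\lesssim c$.

(ii) If $\ell\le|L|^{-1/2}$, again take $J$ to be all units. Otherwise let $k$ be the smallest index with $k^{-1/2}<\ell$, so that $(k-1)\ell^2\le1$. By \eqref{eq:ellt}, $\ell\le\max\{\beta\sqrt{m_k/n},\beta/n\}$. Hence $\ell\le\beta$ and $n\ell^2\le\beta^2m_k+\beta\ell$. Let $J$ be the first $k-1$ units of $L$. All other units have $\tilde m_i\ge m_k$, and $\sum_i\pi_i\le n$. Therefore
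\[
\KL\lesssim c^2(k-1)\ell^2+\frac{c\,n\ell^2}{\beta^2m_k+\beta\ell}\le2c.\qedhere
\]
\end{proof}

\subsection{Rates and Robustness}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{thm:random}--\ref{thm:lower}, it suffices to evaluate $\lran_L$ and $\ltar_L$. Constants may now also depend on $\beta$, $\sigma$ and $q=q_L$.

Let $\ell=\lran_L$ and $\tau=\pi+\ell$. Equation \eqref{eq:ell} reads $1/(n\ell^2)\asymp|L|^{-1}\sum_i(\tau+m_i)^{-1}$. This implies $n^{-1}\lesssim\ell\lesssim n^{-1/2}$, so $\tau\to0$. By monotonicity, the Riemann sum differs from its integral by at most $1/(|L|\tau)\le2/n$, while the integral is at least $1/(1+\tau)$. Hence
\[
\frac1{n\ell^2}\asymp I(\tau):=\int_0^1\frac{du}{\tau+q(u)}.
\]
Monotone convergence gives (i). If $q(u)\asymp u^s$, then $I(\tau)$ is of order $1$, $\log(1/\tau)$ or $\tau^{1/s-1}$ according as $0\le s<1$, $s=1$ or $s>1$. Solving for $\ell$ gives the first four random-labeling entries of Table \ref{tab:rates}.

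By dominated convergence, $\tau I(\tau)$ tends to the Lebesgue measure of $\{q=0\}$. If this measure is zero, then $1/(N\ell^2)\lesssim\tau I(\tau)\to0$. If it is positive, then $\ell^2\asymp(\pi+\ell)/n$, which means $\ell\asymp N^{-1/2}+n^{-1}$. This proves the last entry and (iii) for random labeling.

For sequential designs, $\ltar_L\asymp n^{-1}+\min_u\max\{(Nu)^{-1/2},\sqrt{q(u)/n}\}$, where $u$ ranges over the grid $k/|L|$. If $q(0+)>0$, this is of order $n^{-1/2}$. If $q(0+)=0$, taking $u$ near an arbitrarily small constant shows that it is $o(n^{-1/2})$. This proves (ii). The rate $N^{-1/2}$ requires $\sqrt N=O(n)$, $u$ bounded away from zero and $q(u)\lesssim n/N\to0$, so $q$ must vanish near zero. Conversely, if $q$ vanishes near zero, the rate is $N^{-1/2}+n^{-1}$. This proves (iii). For $q(u)\asymp u^s$, the two terms balance at $u\asymp\pi^{1/(s+1)}$, which gives the remaining entries.
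\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
The vector with entries $E[\varepsilon_i\mid X_i]$ is a function of $X$ and contributes at most $\delta\|z\|_1$ to $|z'\varepsilon|$. The proof of Lemma \ref{lem:cover} applies unchanged to the centered errors, which gives honesty over $\M_\delta$. Under Condition A, $\|z\|_1\le2\kappa$, so the final bound in the proof of Lemma \ref{lem:length} increases by $O(\delta)$.

For the converse, Theorem \ref{thm:lower} gives the bound $c\ell$. It suffices to obtain the bound $c\min(\delta,n^{-1/2})$ for $\sigma=1$, since we may then use the larger of the two. Put $\theta=c\min(\delta,n^{-1/2})$, and in \eqref{eq:decomp} use $\nu_\pm=\{1\pm\kappa\theta(x-\mu_i)\}\nu$. For small $c$ these are probability measures. The laws of $X_i$ and of $(T_i,Y_i)$ are unchanged, as is $E[\widetilde Y_i^2\mid X_i]\le1$. As in Lemma \ref{lem:alt}, $\KL\le n\kappa^2\theta^2\le\kappa^2c^2$.

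The conditional mean of $Y_i$ increases by $\theta(X_i-\mu_i)$. Set
\[
\Delta=\frac{\theta\sum_iv_i}{\sum_iv_i+\|\mu-H\mu\|_2^2}.
\]
The denominator is at most $\sum_iEX_i^2\le N$, so $\theta/\kappa\le\Delta\le\theta$. Take $\beta+\Delta$ as the new coefficient and $W\Pi-\Delta H\mu$ as the new contribution of the controls. The new error has conditional mean
\[
\theta(X_i-\mu_i)-\Delta\{X_i-(H\mu)_i\}.
\]
Its expectation vector $-\Delta(\mu-H\mu)$ is orthogonal to $W$, and the choice of $\Delta$ makes its summed cross moment with $X$ zero. Its absolute value is at most $(2+\kappa)\theta\le\delta$ for small $c$. Hence $P'\in\M_\delta$, and \eqref{eq:lecam} completes the proof.
\end{proof}

\end{document}
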